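# Multi-State Image Restoration by Transmission of Universal Bit Planes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how a $Q$-level image should be decomposed before transmission when the sender knows neither the prior nor the noise level. Tadaki and Inoue found, in a mean-field model with $Q=3$, that $Q-1$ threshold planes are restored better than the raw values. We derive a necessary and sufficient condition for one decomposition to have a smaller mean square error than another for all ferromagnetic priors and all Gaussian noise levels. Compared with the best decomposition tailored to the prior, raw transmission loses a factor $Q-1$ in signal amplitude in the worst case, and threshold division loses $\sqrt{Q-1}$. We construct bit planes from a one-dimensional Ising chain that lose at most $(2/\pi)\ln Q+1$, and we prove that every decomposition loses at least $(2/\pi)\ln Q$. We also show that $O(\ln^3Q)$ bit planes can replace the $Q-1$ threshold planes at an arbitrarily small relative cost in energy. The gain is made explicit for the $Q$-Ising model and is extended to the binary symmetric channel.

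## I. Introduction

Bayesian image restoration can be formulated as a problem in statistical mechanics. The prior is a ferromagnet, the received data act as a random field, and the restored image is read from the posterior spin system. The maximum a posteriori estimate uses its ground state. The maximum posterior marginal (MPM) estimate uses thermal averages, and it performs best when the true hyper-parameters are used [1].

For gray-scale images, Inoue and Carlucci studied the $Q$-Ising prior [2]. Tadaki and Inoue then proposed to send the $Q-1$ binary images obtained by thresholding [3]. By solving the infinite-range model numerically for $Q=3$, they found a smaller error than with raw values at equal degradation. For natural pictures the outcome depended on the picture. The same framework was later applied to inverse halftoning [4]. These works do not determine how much threshold division can gain, or whether another decomposition gains more.

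Related questions have been studied in other fields. Robust joint source-channel codes work over a range of noise levels for a specified source or distortion profile [5]. The simplex code minimizes the error probability of equiprobable messages [6]. The orders of Blackwell and Lehmann compare statistical experiments [7]. Lehmann's order is related to the convex order of posterior means [8], but it assumes monotone likelihood ratios, which multi-plane signals generally lack. We know of no earlier decomposition shown to compete with all others for every ferromagnetic prior and every noise level.

In this paper we define the *regret* of a decomposition as the factor in amplitude that it needs in order to match every competitor. We compute the regret of every decomposition exactly and show that the smallest possible value lies between $(2/\pi)\ln Q$ and $(2/\pi)\ln(Q-1)+1$. The main step is a reduction of the regret to a separation margin. The Gram matrix used for the upper bound is known: it is the optimal embedding of half intervals of Forster, Schmitt, Simon and Suttorp [9], which is closely related to a matrix norm computed by Mathias [10]. Our contributions are the reduction, the realization of this matrix by bit planes, a lower bound valid for all decompositions, and the consequences for restoration.

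Section II gives the formulation. In Sec. III we derive the comparison criterion, and in Sec. IV we construct the new decomposition and prove its near-optimality. Section V treats the $Q$-Ising model and Sec. VI the binary symmetric channel. Section VII contains a summary and discussions.

## II. General formulation

### A. Image restoration

Put $n=Q-1\ge1$. An image is a configuration $\xi\in\{0,\dots,n\}^N$. We call a prior *ferromagnetic* if

$$P(\xi\vee\xi')\,P(\xi\wedge\xi')\ge P(\xi)\,P(\xi'),\tag{1}$$

where $\vee$ and $\wedge$ are the pixelwise maximum and minimum. This includes the $Q$-Ising model on any graph,

$$P(\xi)\propto\exp\Big[-\sum_{i<j}J_{ij}(\xi_i-\xi_j)^2\Big],\qquad J_{ij}\ge0,\tag{2}$$

and independent pixels with any histogram. Condition (1) is preserved when $P$ is multiplied by a nonnegative function of one pixel. The FKG inequality states that, under (1), increasing functions of $\xi$ have nonnegative covariance [11].

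A *decomposition* is a map $x:\{0,\dots,n\}\to\mathbb R^R$ with $|x(a)|\le1$, where $R$ is arbitrary. The coordinates are called planes. A *bit plane* is a coordinate of constant absolute value. The Gaussian channel delivers

$$y_i=x(\xi_i)+\tau z_i,$$

with independent standard Gaussian vectors $z_i$. All decompositions therefore have the same bound on the energy per pixel.

### B. MPM estimation and mean square error

The receiver uses the true posterior. Let $m_i=E[\xi_i|y]$, and let $\Omega$ round to the nearest integer. As in Ref. [3], the error is

$$H_D(x,\tau)=\frac1N\sum_iE[\xi_i-\Omega(m_i)]^2=\frac1N\sum_iE\big[\xi_i^2-\psi(m_i)\big],\tag{3}$$

where $\psi(m)=\max_{d\in\{0,\dots,n\}}(2dm-d^2)$ is convex. No integer-valued estimate has a smaller error. The error $\tilde H_D$ of the unrounded estimate $m_i$ is given by the last expression with $\psi(m)=m^2$.

### C. Threshold division and regret

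The raw form and threshold division are

$$x_{\rm raw}(a)=\frac{2a}{n}-1,\qquad x_{\rm TD}(a)=\frac1{\sqrt n}\Big(\operatorname{sgn}\big(a-k+\tfrac12\big)\Big)_{k=1}^n .$$

The noise is $n\tau/2$ in units of a gray level for the first, and $\sqrt n\,\tau/2$ in units of a $0/1$ bit for the second. Using the same $\tau$ for both is thus exactly the equal-degradation condition of Ref. [3].

The *regret* $\rho(x)$ is the smallest $\kappa$ such that

$$H_D(x,\tau)\le H_D(x',\kappa\tau)\tag{4}$$

for every $N$, every ferromagnetic prior, every $\tau>0$ and every decomposition $x'$. The competitor $x'$ may be chosen with knowledge of the prior and of $\tau$, and may have any number of planes. The corresponding factor in energy is $\rho(x)^2$.

## III. Comparison of decompositions

A *cut vector* at $k\in\{1,\dots,n\}$ is a difference $\mu=\mu^+-\mu^-$, where $\mu^+$ is a probability vector on $\{k,\dots,n\}$ and $\mu^-$ is one on $\{0,\dots,k-1\}$. Write $x[\mu]=\sum_a\mu_ax(a)$. In this section we show that, for fixed $x$, $x'$ and $\kappa$, inequality (4) holds for all ferromagnetic priors and all $\tau$ exactly when

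$$\kappa\,|x[\mu]|\ge|x'[\mu]|\quad\text{for every cut vector }\mu.\tag{5}$$

### A. A single pixel

Assume (5). Let one pixel have prior $p_a$, let $g_a$ be increasing on the support of $p$, and let $m$ be the posterior mean of $g$. Let $\psi$ be any smooth convex function.

We use the Gaussian interpolation of Kahane [12]. Put $u=x/\tau$ and $u'=x'/(\kappa\tau)$, and send $(\sqrt t\,u,\sqrt{1-t}\,u')$ with unit noise. Relative to pure noise $(z,z')$, whose expectation we denote by $E_0$, the likelihood ratios are

$$L_a=\exp\Big[\sqrt t\,u(a)\cdot z+\sqrt{1-t}\,u'(a)\cdot z'-\tfrac t2|u(a)|^2-\tfrac{1-t}2|u'(a)|^2\Big].$$

With $Z=\sum_ap_aL_a$ and $m=\sum_ap_ag_aL_a/Z$, we have

$$F(t)\equiv E\psi(m)=E_0G,\qquad G=Z\psi(m).$$

Direct differentiation gives

$$\frac{\partial^2G}{\partial L_a\partial L_b}=\frac{\psi''(m)}{Z}\,p_a(g_a-m)\,p_b(g_b-m).$$

Since $m$ is bounded and the $L_a$ are log-normal, we may differentiate under $E_0$ and integrate by parts in $z,z'$. The first derivatives of $G$ cancel, and for $0<t<1$

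$$\begin{aligned}F'(t)&=\frac12\sum_{a,b}\big[u(a)\cdot u(b)-u'(a)\cdot u'(b)\big]\,E_0\Big[L_aL_b\frac{\partial^2G}{\partial L_a\partial L_b}\Big]\\&=\frac12E_0\Big[Z\psi''(m)\big(|u[\omega]|^2-|u'[\omega]|^2\big)\Big],\end{aligned}$$

where $\omega_a=p_aL_a(g_a-m)/Z$.

The entries of $\omega$ sum to zero. Because $g$ is increasing, all negative entries precede all positive ones. Hence $\omega$ is a nonnegative multiple of a cut vector, and (5) gives $F(1)\ge F(0)$. Uniform approximation extends this to the function $\psi$ in Eq. (3).

### B. The whole image

We replace $(x',\kappa\tau)$ by $(x,\tau)$ at one site $j$ at a time, and consider the term $i$ of Eq. (3).

Condition on the outputs of all sites other than $j$. This multiplies the prior by single-pixel factors, so the conditional law satisfies (1). Under this law let $p_a$ be the marginal of $\xi_j$, and let $g_a$ be the mean of $\xi_i$ given $\xi_j=a$.

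For $a<b$ in the support of $p$, restrict the law to $\xi_j\in\{a,b\}$. The FKG inequality for $\xi_i$ and $\xi_j$ gives $g_a\le g_b$. Moreover, $m_i$ is the posterior mean of $g$ given $y_j$. By Sec. III A, the replacement does not decrease $E\psi(m_i)$.

After $N$ replacements we obtain (4), for both $H_D$ and $\tilde H_D$. The argument allows $x'$ to vary from site to site. It uses (5) only for cut vectors supported on the values that a pixel can take.

### C. The converse

Suppose that (5) fails for a cut vector $\mu$ at $k$, and put $s=k-\frac12$. Take independent pixels with

$$p_a=A\,\frac{\mu_a}{a-s}\ge0,$$

where $A>0$ normalizes $p$. The prior mean is $s$, because $\sum_a\mu_a=0$.

For the decomposition $x$ at noise $\tau$, the posterior mean $m$ of the pixel satisfies

$$Z(m-s)=A\sum_a\mu_aL_a=\frac A\tau\,x[\mu]\cdot z+O(\tau^{-2})\qquad(\tau\to\infty).$$

The remainder is bounded as indicated in every $L^q$ norm, $q<\infty$, and $1/Z$ is bounded in these norms. Therefore

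$$E|m-s|=\sqrt{2/\pi}\,A\,|x[\mu]|/\tau+O(\tau^{-2}),\qquad E(m-s)^2=O(\tau^{-2}).$$

For $|m-s|\le1$ we have $\psi(m)=s^2-\frac14+2s(m-s)+|m-s|$. Elsewhere the difference between the two sides is at most $(m-s)^2$. Since $Em=s$, Eq. (3) becomes

$$H_D(x,\tau)=\operatorname{Var}\xi_i+\frac14-\sqrt{\frac2\pi}\,\frac{A\,|x[\mu]|}{\tau}+O(\tau^{-2}).$$

The same formula for $(x',\kappa\tau)$ shows that (4) fails for large $\tau$.

Every competitor satisfies $|x'[\mu]|\le2$, and the single plane $\operatorname{sgn}(a-s)$ attains this value. We have therefore proved the following.

**Theorem 1.** *Inequality (4) holds for all ferromagnetic priors and all $\tau$ if and only if (5) holds. Consequently*

$$\rho(x)=\frac{2}{\min_\mu|x[\mu]|},\tag{6}$$

*where the minimum runs over all cut vectors.*

Thus $1/\rho(x)$ is the smallest, over $k$, of the margin by which a hyperplane can separate the levels below $k$ from the others.

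### D. Threshold division and the raw form

For a cut vector put $v_j=\sum_{a\ge j}\mu_a$, $j=1,\dots,n$. This sequence is nonnegative and unimodal, with maximum 1. Summation by parts gives

$$|x_{\rm raw}[\mu]|=\frac2n\sum_jv_j,\qquad|x_{\rm TD}[\mu]|^2=\frac4n\sum_jv_j^2.\tag{7}$$

From $\sum v_j^2\le(\sum v_j)^2\le n\sum v_j^2$ we obtain, for every ferromagnetic prior,

$$H_D(x_{\rm raw},\tau/\sqrt n)\le H_D(x_{\rm TD},\tau)\le H_D(x_{\rm raw},\tau).$$

The right inequality is the mean-field finding of Ref. [3], now for all $Q$ and all lattices. It also follows directly by summing the received planes. The left inequality bounds the possible gain. Neither constant can be improved, as a constant $v$ and a $v$ with one nonzero entry show.

Equations (6) and (7) give

$$\rho(x_{\rm raw})=n,\qquad\rho(x_{\rm TD})=\sqrt n .$$

The regular simplex has $|x[\mu]|^2=(Q/n)\sum_a\mu_a^2$, so its regret is also $\sqrt n$ when $Q$ is even.

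## IV. The universal decomposition

### A. Bit planes from an Ising chain

We regard a bit plane as a chain of spins $b_0,\dots,b_n=\pm1$ indexed by the gray level. We impose $b_n=-b_0$ and use the weight

$$\prod_{a=1}^n\big(1+e^{-t}b_{a-1}b_a\big),\qquad t>0.$$

As $t\to0$ the chain has exactly one domain wall, at a uniformly distributed position. Threshold division is thus the zero-temperature limit of this ensemble. We shall instead mix all temperatures.

Define

$$\theta_l=\frac{(2l-1)\pi}{n}\quad(l=1,\dots,n),\qquad\Lambda=\frac1n\sum_{l=1}^n\frac1{\sin(\theta_l/2)}=\frac1n\sum_{l=1}^n\cot\frac{\theta_l}4 .$$

The number $\Lambda$ is the Lebesgue constant of the $n$ Chebyshev nodes, and $1\le\Lambda\le(2/\pi)\ln n+1$ [13].

With $r=e^{-t}$ and $0\le d\le n$, expansion of the product gives

$$\langle b_ab_{a+d}\rangle_t=\frac{r^d-r^{n-d}}{1-r^n}=\frac{\coth(nt/2)}n\sum_l\frac{\sinh t}{\cosh t-\cos\theta_l}\cos\theta_ld.$$

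For the second equality, insert $\sinh t/(\cosh t-\cos\theta)=\sum_{j\in\mathbb Z}r^{|j|}e^{ij\theta}$. Then use that $n^{-1}\sum_le^{ij\theta_l}$ equals $(-1)^{j/n}$ when $n$ divides $j$, and vanishes otherwise.

We draw $t$ from the density

$$\nu(t)=\frac{\tanh(nt/2)}{\pi\Lambda\sinh(t/2)},$$

and call $W(b)$ the resulting distribution of the chain. Substituting $\sinh(t/2)$ as the integration variable gives

$$\int_0^\infty\frac{\sinh t}{\cosh t-\cos\theta}\,\frac{dt}{\sinh(t/2)}=\frac\pi{\sin(\theta/2)} .$$

Hence

$$E_W[b_ab_{a'}]=\sum_lw_l\cos\theta_l(a-a'),\qquad w_l=\frac1{n\Lambda\sin(\theta_l/2)}.\tag{8}$$

The case $a=a'$ confirms that $\nu$ is normalized.

Our decomposition is

$$x_*(a)=\big(\sqrt{W(b)}\,b_a\big)_b .$$

It consists of bit planes and has $|x_*(a)|=1$. Its performance depends only on the Gram matrix (8). By the symmetry $\theta_l\to2\pi-\theta_l$, the same matrix is produced by the $Q-1$ real planes $\sqrt{w_l}\,(\cos\theta_la+\sin\theta_la)$.

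To estimate the regret, we define a filter for each threshold $s=k-\frac12$:

$$\phi_k(b)=\sum_{a=0}^{n-1}c(a-s)\,b_a,\qquad c(u)=\frac1{n\sin(\pi u/n)}=\frac1n\sum_l\sin\theta_lu .$$

The last equality holds for half-integer $u$. As $a$ runs from $0$ to $n-1$, the number $a-s$ runs through all half-integers modulo $n$. Hence $\sum_a|c(a-s)|=\Lambda$ and $|\phi_k|\le\Lambda$.

Using Eq. (8) and $\sum_{a=0}^{n-1}e^{i(\theta_l-\theta_{l'})a}=n\delta_{ll'}$, we find for $0\le a\le n$

$$E_W[\phi_kb_a]=\sum_lw_l\sin\theta_l(a-s)=\frac{\operatorname{sgn}(a-s)}\Lambda.\tag{9}$$

In the last step we write $|a-s|=j+\frac12$ with $0\le j\le n-1$. Then $\sin[(j+\frac12)\theta]/\sin(\theta/2)=\sum_{|q|\le j}e^{iq\theta}$, and only $q=0$ survives the sum over $l$.

Since $c(a-s)$ has the sign of $a-s$, Eq. (9) also gives

$$E_W\phi_k^2=\frac1\Lambda\sum_a|c(a-s)|=1.\tag{10}$$

Thus a filter of unit norm recovers every threshold plane with amplitude $1/\Lambda$, whereas threshold division carries it with amplitude $1/\sqrt n$.

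For a cut vector at $k$, Eq. (9) yields $E_W[\phi_k\sum_a\mu_ab_a]=2/\Lambda$. The Cauchy–Schwarz inequality then gives

$$|x_*[\mu]|\ge2/\Lambda,\qquad\text{that is,}\qquad\rho(x_*)\le\Lambda.\tag{11}$$

### B. Lower bound

The upper bound on the margin in Ref. [9] concerns hyperplanes through the origin, whereas Eq. (6) allows arbitrary hyperplanes. We use the same spectral idea with a test matrix whose rows sum to zero.

Put $h=\pi/(2Q)$, $\alpha_a=(2a+1)h$ and $\beta_k=2kh$. For $1\le k\le n$ and $0\le a\le n$ let

$$M_{ka}=\frac2Q\sum_{j=1}^n\sin j\beta_k\cos j\alpha_a=\frac1{2Q}\Big[\cot\frac{\beta_k+\alpha_a}2+\cot\frac{\beta_k-\alpha_a}2\Big].$$

The second form follows from $\sum_{j=1}^n\sin j\chi=\frac12\cot(\chi/2)-\frac12\sin Q\chi$, valid when $\cos Q\chi=0$. The two sine terms cancel because $\sin Q\beta_k=0$.

By orthogonality of the discrete sine and cosine transforms, the rows of $M$ are orthonormal and each sums to zero. Also $M_{ka}=\sin\beta_k/[Q(\cos\alpha_a-\cos\beta_k)]$ is positive exactly for $a<k$. Row $k$ is therefore a cut vector multiplied by $-T_k/(2Q)$, where

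$$T_k=2Q\sum_{a<k}M_{ka}=\sum_{j=0}^{2k-1}\cot\big[(j+\tfrac12)h\big].$$

For any decomposition $x$, Eq. (6) and Bessel's inequality give

$$\frac1{Q\rho(x)}\sum_kT_k\le\sum_k\Big|\sum_aM_{ka}x(a)\Big|\le\sqrt n\,\Big(\sum_a|x(a)|^2\Big)^{1/2}\le Q.\tag{12}$$

We have $T_k=T_{Q-k}$, so it suffices to estimate $T_k$ for $k\le Q/2$. The cotangent is convex and decreasing on $(0,\pi/2]$, so the trapezoidal rule gives

$$hT_k\ge\int_{h/2}^{2kh}\cot\chi\,d\chi+\frac h2\cot\frac h2\ge\ln\frac{\sin(k\pi/Q)}{h/2}+0.9 .$$

Here we used $(h/2)\cot(h/2)\ge\cos(\pi/8)>0.9$. With $\prod_{k=1}^n\sin(k\pi/Q)=Q/2^n$ we obtain

$$h\sum_kT_k\ge Q\ln Q+n\big(\ln(2/\pi)+0.9\big)\ge Q\ln Q .$$

Inserting this in (12) and recalling (11), we reach our main result.

**Theorem 2.** *For every $Q\ge2$,*

$$\frac2\pi\ln Q\le\inf_x\rho(x)\le\rho(x_*)\le\Lambda\le\frac2\pi\ln(Q-1)+1 .$$

For $Q=3$ the Gram matrix (8) is that of threshold division. For every $Q\ge4$ we have $(2/\pi)\ln n+1<\sqrt n$, so the regret is strictly smaller. Table I lists the factors in energy.

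**Table I.** The squared regret $\rho^2$, evaluated from the formulas above.

| $Q$ | raw form | threshold division | $x_*$ |
|---|---|---|---|
| 4 | 9 | 3 | $\le2.78$ |
| 8 | 49 | 7 | $\le4.85$ |
| 256 | 65025 | 255 | $\le20.6$ |

### C. Reduction of the number of planes

Draw $R$ chains independently from $W$ and send them with equal amplitude $R^{-1/2}$. We call this decomposition $x_R$. Random sampling is a standard way to preserve margins [14].

We use Bernstein's inequality [15]. For independent copies of $X$ with variance at most $V$ and $|X-EX|\le B$, the sample mean deviates from $EX$ by $\delta$ or more in a given direction with probability at most $\exp[-R\delta^2/(2V+2B\delta/3)]$.

Let $0<\epsilon\le\frac12$. By Eqs. (9) and (10) and $|\phi_k|\le\Lambda$, we may apply this to

- $X=\operatorname{sgn}(a-s)\,\phi_kb_a$, with $V=1$, $B=2\Lambda$ and $\delta=\epsilon/\Lambda$;
- $X=\phi_k^2$, with $V=B=\Lambda^2$ and $\delta=\epsilon$.

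There are $n(n+2)<Q^2$ events, each of probability at most $\exp[-R\epsilon^2/(3\Lambda^2)]$. Suppose that

$$R\ge9\epsilon^{-2}\Lambda^2\ln Q.\tag{13}$$

Then, with probability at least $1-1/Q$, all means of the first kind are at least $(1-\epsilon)/\Lambda$ and all means of the second kind are at most $1+\epsilon$. We fix such a sample. The argument leading to (11) gives

$$\rho(x_R)\le\Lambda\frac{\sqrt{1+\epsilon}}{1-\epsilon}\le(1+3\epsilon)\Lambda .$$

A small regret does not imply a smaller error than threshold division for each prior. To retain that performance as well, fix an integer $q\ge1$ and append $qR$ threshold planes, at $k_j=\lceil nj/(qR)\rceil$ for $j=1,\dots,qR$. Let $\hat x$ be the resulting decomposition, with all $(q+1)R$ planes at equal amplitude.

For a cut vector, the function $\chi\mapsto v_{\lceil n\chi\rceil}^2$ on $(0,1]$ is unimodal with values in $[0,1]$. Its total decrease is at most 1, so its right Riemann sum satisfies

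$$\frac1{qR}\sum_jv_{k_j}^2\ge\frac1n\sum_kv_k^2-\frac1{qR}.$$

By Eqs. (6) and (7),

$$|\hat x[\mu]|^2\ge\frac q{q+1}|x_{\rm TD}[\mu]|^2+\frac4{q+1}\Big(\frac1{\rho(x_R)^2}-\frac1R\Big).$$

The last term is nonnegative by (13). Clearly also $|\hat x[\mu]|^2\ge|x_R[\mu]|^2/(q+1)$. Theorem 1 now gives the following.

**Theorem 3.** *Under (13), there are $R$ equal-amplitude bit planes with regret at most $(1+3\epsilon)\Lambda$. For every integer $q\ge1$ there is a decomposition $\hat x$ into $(q+1)R$ such planes with $\rho(\hat x)\le\sqrt{q+1}\,(1+3\epsilon)\Lambda$ and*

$$H_D(\hat x,\tau)\le H_D\big(x_{\rm TD},\sqrt{1+1/q}\;\tau\big)$$

*for every ferromagnetic prior and every $\tau$.*

For fixed $\epsilon$ and $q$, the number of planes is $O(\ln^3Q)$ instead of $Q-1$.

The factor $\sqrt{1+1/q}$ cannot be replaced by 1. Indeed, suppose that $x$ satisfies (5) with $x'=x_{\rm TD}$ and $\kappa=1$. Then $|x(a)-x(b)|^2\ge4|a-b|/n$, so $x(0)$ and $x(n)$ are opposite unit vectors. Hence $|x(a)-x(0)|^2+|x(a)-x(n)|^2\le4$, which forces $|x(a)-x(0)|^2=4a/n$. For $0<a<b$, apply the parallelogram law to the cut vectors $\delta_b-\delta_a$ and $\frac12(\delta_a+\delta_b)-\delta_0$, where $\delta_a$ is the unit mass at $a$. All distances must equal those of $x_{\rm TD}$, so $x$ is congruent to it.

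## V. Analysis of the $Q$-Ising model

The regret is a worst case over priors. We now show that the new decomposition also gains for the prior (2) itself.

### A. Infinite-range model

Let $J_{ij}=\beta/N$ with $\beta>0$. Given the other pixels, $\xi_i$ has the law

$$p_a(u)\propto\exp\big[-\beta(1-1/N)(a-u)^2\big],$$

where $u\in[0,n]$ is their average. Let $H_1(x,\tau;p)$ be the error for one pixel with prior $p$. The loss lies in $[0,n^2]$, so $H_1$ and the risk of any fixed estimator are $n^2$-Lipschitz in $p$ for the total variation distance.

Revealing the other pixels gives $H_D\ge EH_1(x,\tau;p(u))$. Conversely, for $x_{\rm raw}$, $x_{\rm TD}$ and $x_*$ the level $a$ is an affine function of $x(a)$. For $x_*$ this follows by summing Eq. (9) over $k$. The outputs of the other sites therefore provide an estimate $\hat u\in[0,n]$ of $u$ with mean square error $O(1/N)$. Using the optimal rule for $p(\hat u)$, we obtain

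$$H_D(x,\tau)=EH_1(x,\tau;p(u))+o(1)\qquad(N\to\infty).$$

Let $a_0$ be the integer nearest to $u$, and let $\ell\ge1$ be an integer. For $|a-a_0|=j$ we have $(a-u)^2-(a_0-u)^2\ge j(j-1)$. Conditioning $p(u)$ on $|a-a_0|\le\ell$ thus changes it by at most $2e^{-\beta\ell^2}/(1-e^{-\beta})+o(1)$ in total variation.

A cut vector supported in this window has at most $2\ell$ nonzero $v_j$. Equations (7) and (11) give

$$|x_{\rm TD}[\mu]|\le2\sqrt{2\ell/n}\le\Lambda\sqrt{2\ell/n}\;|x_*[\mu]| .$$

We apply Sec. III A to the conditioned prior and choose $\ell=\lceil(4\ln Q/\beta)^{1/2}\rceil$. For **every** $\tau>0$ we find

$$\limsup_{N\to\infty}\Big[H_D(x_*,\tau)-H_D\big(x_{\rm TD},\Lambda\sqrt{2\ell/n}\;\tau\big)\Big]\le\frac4{Q^2(1-e^{-\beta})}.\tag{14}$$

At fixed temperature, threshold division therefore needs a noise amplitude smaller by a factor of order at least $\sqrt Q/(\ln Q)^{5/4}$ to match $x_*$, up to an error $O(Q^{-2})$.

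By the Cauchy–Schwarz inequality, the same cut vectors satisfy $|x_{\rm raw}[\mu]|\le\sqrt{2\ell/n}\,|x_{\rm TD}[\mu]|$. Hence (14) also holds with $(x_{\rm TD},x_{\rm raw})$ in place of $(x_*,x_{\rm TD})$ and with $\Lambda$ omitted. This quantifies the gain observed in Ref. [3], and shows that $x_*$ gains almost as much again.

### B. Arbitrary lattices

Consider any graph with $\sum_jJ_{ij}\le\beta$ for all $i$. Let $\Phi$ be the standard normal distribution function.

For any decomposition, a separating hyperplane decides each of the $n$ threshold bits with error probability at most $\Phi(-1/[\rho(x)\tau])$. The sum of these decisions has squared error at most $n$ times the number of wrong bits. Therefore

$$H_D(x_*,\tau)\le n^2\,\Phi\big(-1/(\Lambda\tau)\big).\tag{15}$$

For threshold division we reveal all other pixels. The conditional law $p_a\propto e^{-\beta_i(a-u)^2}$, with $\beta_i\le\beta$ and $u\in[0,n]$, is unimodal. Its mode has a neighbor with at least $e^{-\beta}$ times its weight, so $1-\max_ap_a\ge1/(1+e^\beta)$.

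Every nonnegative sequence satisfies $\sum_as_a-\max_as_a\ge\sum_{a=1}^n\min(s_{a-1},s_a)$, with equality if it is unimodal. We apply this to $s_a=p_af_a(y)$, where $f_a$ is the output density, and integrate over $y$. The left side becomes the minimal error probability, which is a lower bound on the squared error. Adjacent levels are at distance $2/\sqrt n$, so $\int\min(f_{a-1},f_a)=2\Phi(-1/(\sqrt n\,\tau))$. Thus

$$H_D(x_{\rm TD},\tau)\ge\frac{2\,\Phi\big(-1/(\sqrt n\,\tau)\big)}{1+e^\beta}.\tag{16}$$

At $1/\tau=\Lambda\sqrt{6\ln Q}$, the error of $x_*$ is below $1/Q$. That of threshold division remains above $(1-o(1))/(1+e^\beta)$ as $Q\to\infty$. For $Q=256$ and $\tau=1/32$, the bounds (15) and (16) give less than $10^{-7}$ and more than $0.04/(1+e^\beta)$, respectively.

## VI. Binary symmetric channel

Finally, let each transmitted bit be flipped with probability $p\in(0,\frac12)$. We consider the unrounded error $\tilde H_D$. Let $x$ have $R$ equal-amplitude bit planes, and let $x'$ have $R'$. We pass through the Gaussian channel by a comparison of the "less noisy" type [16].

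Put

$$\chi=\frac{(1-2p)^2}{p(1-p)},\qquad\lambda=\ln(1+\chi).$$

For a $0/1$ bit of prior variance $V$, the mean posterior variance after this channel is $V/(1+V\chi)$, which is convex in $\chi$.

Now send the bit as $\pm1$ with Gaussian noise of variance $4/\lambda$. Given the absolute value of the output, this is again a binary symmetric channel. The average of its parameter $\chi$ is the chi-square divergence between the two Gaussian output laws, namely $e^\lambda-1=\chi$. By Jensen's inequality, the Gaussian channel leaves at least as large a mean posterior variance.

Given all other outputs, the conditional mean of any pixel is an affine function of this bit. Replacing the channels one bit at a time therefore gives

$$\tilde H_D^{\rm BSC}(x)\le\tilde H_D(x,\tau)\le\tilde H_D(x',\rho(x)\tau),\qquad\tau^2=\frac4{R\lambda},$$

where the second inequality follows from Eq. (6) and Sec. III B.

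Suppose that $R\ge8\rho(x)^2R'$. In the last channel each $\pm1$ bit has noise variance at most $1/(2\lambda)$, so its sign is wrong with probability at most $p'=\Phi(-\sqrt{2\lambda})$. Comparing the Gaussian measure of a square with that of its inscribed disk gives $4\Phi(\zeta)\Phi(-\zeta)\le e^{-\zeta^2/2}$. Hence

$$4p'(1-p')\le e^{-\lambda}\le4p(1-p),$$

where the last step uses $e^\lambda=1/[p(1-p)]-3$. Thus $p'\le p$, and the binary symmetric channel is a degraded version of this Gaussian channel.

**Theorem 4.** *If $R\ge8\rho(x)^2R'$, then $\tilde H_D^{\rm BSC}(x)\le\tilde H_D^{\rm BSC}(x')$ for every ferromagnetic prior and every $p\in(0,\frac12)$.*

For large $Q$, Theorem 3 with $\epsilon=\frac12$ provides $Q-1$ planes that match every binary decomposition with at most $(Q-1)/(50\Lambda^2)$ planes. Threshold division also uses $Q-1$ planes, but it does not always match even two. For independent pixels taking two adjacent levels, only one of its planes carries information.

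## VII. Summary and discussions

We have compared all pixelwise decompositions of a gray-scale image under a common energy bound. The FKG inequality and Gaussian interpolation reduce the comparison, on any graph, to the finite-dimensional condition (5). Threshold division lowers the regret from $Q-1$ to $\sqrt{Q-1}$. Bit planes drawn from an Ising chain lower it to $(2/\pi)\ln Q+O(1)$, within an additive 1 of the optimum. For the infinite-range $Q$-Ising model with large $Q$, the gain over threshold division holds at every noise level in the sense of Eq. (14).

The results assume that the receiver uses the true posterior, and they do not cover codes that mix different pixels. The constant in (13) makes the saving in bit planes an asymptotic one; for moderate $Q$, the $Q-1$ real planes of Sec. IV A are the natural implementation. We have not tested natural pictures. The additive constant in Theorem 2 and the smallest number of planes that achieves logarithmic regret remain open.

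## References

[1] J. Marroquin, S. Mitter and T. Poggio, J. Am. Stat. Assoc. **82**, 76 (1987); H. Nishimori and K. Y. M. Wong, Phys. Rev. E **60**, 132 (1999).

[2] J. Inoue and D. M. Carlucci, *Image restoration using the Q-Ising spin glass*, arXiv:cond-mat/0006389.

[3] T. Tadaki and J. Inoue, *Multi-state image restoration by transmission of bit-decomposed data*, arXiv:cond-mat/0104164.

[4] Y. Saika, J. Inoue, H. Tanaka and M. Okada, *Bayes-optimal inverse halftoning and statistical mechanics of the Q-Ising model*, arXiv:0807.3209.

[5] M. Taherzadeh and A. K. Khandani, arXiv:0805.4023; O. Lev and A. Khina, arXiv:2109.02337; M. A. Maddah-Ali and S. Mohajer, arXiv:2401.17419.

[6] A. Mulgund, *Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture*, arXiv:2607.14087.

[7] D. Blackwell, Ann. Math. Stat. **24**, 265 (1953); E. L. Lehmann, Ann. Stat. **16**, 521 (1988).

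[8] X. Cheng and Y. Kim, *On the monotonicity of information measures*, arXiv:2404.15158, and references therein; see also S. Athey and J. Levin, Res. Econ. **72**, 101 (2018).

[9] J. Forster, N. Schmitt, H. U. Simon and T. Suttorp, Mach. Learn. **51**, 263 (2003).

[10] R. Mathias, SIAM J. Matrix Anal. Appl. **14**, 1152 (1993).

[11] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[12] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[13] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. (Wiley, 1990), Chap. 1.

[14] R. I. Arriaga and S. Vempala, Mach. Learn. **63**, 161 (2006).

[15] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 2.

[16] A. Makur and Y. Polyanskiy, arXiv:1609.06877; H. Roozbehani and Y. Polyanskiy, arXiv:1911.12263.
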